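\documentclass[prd,aps,eqsecnum,nofootinbib,preprint,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}

\def\a{\alpha}
\def\b{\beta}
\def\d{\delta}
\def\g{\gamma}
\def\o{\omega}
\def\D{\Delta}
\def\Om{\Omega}
\def\co{\mathcal{O}}
\def\cm{\mathcal{M}}
\def\PV{\mathrm{PV}}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}

\begin{document}

\begin{center}
{\large\bf\boldmath The Minimum Distance between Fixed-Order and
Contour-Improved Perturbation Theory beyond the large-$\b_0$ approximation}\\[8mm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
We determine the Minimum Distance between Fixed-Order and Contour-Improved
Perturbation Theory (FOPT and CIPT) for a $\b$ function with any number of
loops and for infrared renormalons with arbitrary exponents. For small
coupling $\a=\b_0\a_s/2$, and for a set of moments considered together, we
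prove that no truncation order and no readjustment of the condensate brings
CIPT closer to the Operator Product Expansion than an explicit multiple of
$\sqrt{\a}$ times the renormalon ambiguity. This bound is sharp, whereas the
corresponding distance for FOPT is smaller by at least one power of $\a$.
We also obtain an exact relation between the truncated CIPT series and the
Asymptotic Separation of Hoang and Regner. It shows that this separation and
the Minimum Distance of Golterman, Maltman and Peris are opposite limits of
one error function.
\end{quotation}

\section{\label{intro} Introduction and motivation}

The strong coupling is extracted from hadronic $\tau$ decays by comparing
moments of the spectral function with contour integrals of the Adler function
\cite{BNP}. These integrals may be expanded in powers of the coupling at the
radius $s_0$ of the contour, which is Fixed-Order Perturbation Theory (FOPT).
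One may also let the coupling run along the contour, which is
Contour-Improved Perturbation Theory (CIPT) \cite{CIPT}. The two results
disagree, and the disagreement was traced to the infrared (IR) renormalons of
the Adler function in Ref.~\cite{BJ}.

Hoang and Regner \cite{HR,HR2} assigned different Borel sums to the two
series. They calculated the difference, the ``Asymptotic Separation'' (AS),
also in full QCD, and concluded that CIPT is incompatible with the standard
Operator Product Expansion (OPE). Gracia, Hoang and Mateu \cite{GHM} proved,
for one-loop running, that CIPT diverges in cases in which the OPE correction
vanishes and FOPT converges, and gave numerical evidence that their findings
persist in full QCD. Subtracting the gluon-condensate renormalon largely
removes the discrepancy \cite{BBHJ,BT}.

What enters an analysis of the data is a truncated series. Golterman, Maltman
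and Peris \cite{GMP} therefore asked how close the partial sums of CIPT come
to the Borel sum of FOPT. In the large-$\b_0$ approximation, for a simple
pole at $\o=p$ in the Borel plane and a weight $x^m$ with $m\ne p$, a
saddle-point estimate at the order $n=p/\a$ led them to the ``Minimum
Distance'' (MD)
\begin{equation}
\label{MDold}
(-1)^p\,\sqrt{2\pi p\a}\ \frac{e^{-p/\a}}{p-m}\ ,\qquad
\a=\frac12\,\b_0\a_s(s_0)\ ,
\end{equation}
where $\mu\,d\a_s/d\mu=-\b_0\a_s^2+\dots$. They studied double poles and the
case $m=p$ numerically.

This leaves three questions. First, beyond the large-$\b_0$ approximation the
condensates contribute to all moments, and a remainder of order
$\sqrt{\a}$ times a power correction is normal for a series truncated at its
minimal term \cite{ALP}. To establish a conflict with the OPE, one has to show
that the remainder cannot be absorbed into a condensate. Second, the CIPT
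partial sums oscillate with the order, so it is not obvious that
Eq.~(\ref{MDold}) is a minimum. Indeed, we will see that for a single moment
it need not be. Third, Eq.~(\ref{MDold}) differs from the AS by a factor
$\sqrt{2\pi p\a}$, and yet the AS describes the series well at the $\tau$
mass.

In this work we answer these questions. Our main result, Eq.~(\ref{main}),
gives the distance between CIPT and the OPE for a set of moments, minimized
over all truncation orders and all values of the condensate, for any number
of loops in the $\b$ function. Equation~(\ref{FOdist}) shows that FOPT does
parametrically better. The relation to the AS is given by the
identity~(\ref{exact}), which is valid at finite coupling.

The tools are classical. We use a dispersion relation in the coupling
\cite{BW} and Dingle's terminants \cite{Dingle}, which were applied to
renormalons at Euclidean momenta in Ref.~\cite{ALP}. The error function we will
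encounter is an instance of Berry's smoothing of the Stokes phenomenon
\cite{Berry,Olver}.

We state our assumptions in Sec.~\ref{adler}, discuss the AS in
Sec.~\ref{AS}, and obtain the MD in Sec.~\ref{MD}. Two appendices contain the
proofs of the estimates we need.

\section{\label{adler}\boldmath The remainder of the Adler function for an
arbitrary $\b$ function}

Let $t=1/\a(-z)$ and $x=z/s_0=-e^L$. The Renormalization Group equation is
\begin{equation}
\label{RG}
\frac{dt}{dL}=\lambda(t)=1+\frac{b_1}{t}+\frac{b_2}{t^2}+\dots\ ,\qquad
t(0)=t_0=\frac1\a\ .
\end{equation}
We take the $b_i$ real and the series convergent at large $t$, as it is at
any finite number of loops. In the large-$\b_0$ approximation $\lambda=1$.
For a polynomial weight $W$ we define
\begin{equation}
\label{moment}
A_W[f]=-\frac{1}{2\pi i}\oint_{|x|=1}\frac{dx}{x}\,W(x)\,f
=-\frac{1}{2\pi i}\int_{-i\pi}^{i\pi}dL\;W(-e^L)\,f(t(L))\ ,
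\end{equation}
and we write $A_m$ if $W=x^m$. The sign is that of Ref.~\cite{GMP}. We will
often use
\begin{equation}
\label{J}
J_m(v)\equiv A_m\big[e^{-vL}\big]=\frac{\sin\pi v}{\pi(m-v)}\ .
\end{equation}

Consider first a term $(p-\o)^{-\g}$, $\g>0$, in the Borel function. Its
Principal Value (PV) Borel sum is
\begin{equation}
\label{single}
\PV\!\int_0^\infty\! d\o\,\frac{e^{-\o t}}{(p-\o)^\g}
=\PV\!\int_0^\infty\! dr\,\frac{\Om(r)}{t-r}\ ,\qquad
\Om(t)=\frac{t^{\g-1}e^{-pt}}{\Gamma(\g)}\ .
\end{equation}
Here PV always means the average over paths passing above and below the
singularity, so that both sides are analytic in $t$ across the positive axis.
To obtain Eq.~(\ref{single}), rotate each $\o$ path to the imaginary axis and
insert $\Gamma(\g)(p-\o)^{-\g}=\int_0^\infty dr\,r^{\g-1}e^{-(p-\o)r}$. The
two paths give results which differ by $2\pi i\,\Om(t)$. Thus $\Om$ is the
renormalon ambiguity, which has the momentum dependence of the associated term
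in the OPE \cite{Mueller,Beneke}.

We will assume, more generally, that the IR part of the Adler function is
\begin{equation}
\label{disp}
D(t)=\PV\!\int_T^\infty dr\,\frac{\Om(r)}{t-r}+D_0(t)\ ,\qquad
\Om(t)=N\,t^{\g-1}e^{-pt}\,\big[1+\co(1/t)\big]\ .
\end{equation}
Here $p$ is a positive integer ($p=2$ in QCD), $\g$ is any real number, and
$D_0$ is a convergent real series in $1/t$ without constant term. The function
$\Om$ is real for real $t$. It is analytic, with the stated behavior, in some
sector $|\arg t|<\theta$, $|t|>T/2$. A change of $T$ only changes $D_0$, so we
may take $T$ as large as is convenient. We assume $N\ne0$ and choose the
overall sign so that $N>0$.

The square bracket in Eq.~(\ref{disp}) allows for a Wilson coefficient and for
all higher IR renormalons. Ultraviolet (UV) renormalons will be added in
Sec.~\ref{global}.

Expanding Eq.~(\ref{disp}) in $1/t$ gives the series $\sum_{n\ge0}a_n(t)$,
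with $a_n(t)=c_n/t^{n+1}$ and
\begin{equation}
\label{cn}
c_n=M_n+\co(T^n)\ ,\qquad M_n=\int_T^\infty dr\,r^n\,\Om(r)
=N\,\frac{\Gamma(n+\g)}{p^{n+\g}}\,\big[1+\co(1/n)\big]\ .
\end{equation}
With $\Om_0=\Om(t_0)$ and $u=n\a$, Stirling's formula yields
\begin{equation}
\label{stirling}
\frac{a_n(t_0)}{\Om_0}=\sqrt{\frac{2\pi}{n}}\left(\frac up\right)^{\g}
e^{\Phi(u)/\a}\,\big[1+\co(\a+1/n)\big]\ ,\qquad
\Phi(u)=u\log\frac up-u+p\ .
\end{equation}
The function $\Phi$ is positive except for a double zero at $u=p$. The
remainder after $n$ terms is
\begin{equation}
\label{Rn}
R_n(t)=D(t)-\sum_{k=0}^{n-1}a_k(t)=\frac{S_n(t)}{t^n}\ ,\qquad
S_n(t)=\PV\!\int_T^\infty dr\,\frac{r^n\,\Om(r)}{t-r}+\co(T^n/t)\ .
\end{equation}
Since $A_m[D]$ is the Borel sum of FOPT \cite{HR}, its distance from the
truncated CIPT series is
\begin{equation}
\D_m(n)=A_m[R_n]\ .
\end{equation}
In the large-$\b_0$ approximation this is the quantity $\D_{\rm SER}$ of
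Ref.~\cite{GMP}, with the same $n$.

It is natural to measure the remainder in units of the OPE term, and to define
\begin{equation}
F_n(t)=\frac{R_n(t)}{\Om(t)}\ .
\end{equation}
If $F_n$ were constant along the contour, truncation would merely redefine a
condensate. Any conflict with the OPE is therefore contained in its derivative.
We show in App.~\ref{near} that
\begin{equation}
\label{ODE}
\frac{dF_n}{dt}=p\,\frac{a_n(t)}{\Om(t)}\,\big[1+\co(1/n)\big]
\end{equation}
for $\re t$ of order $n$ and bounded $\im t$. For the single
term~(\ref{single}) and $n\ge1$ this equation is exact, for all $t$, without
the $\co(1/n)$; it is then the differential equation of the terminant. We also
need the value of $F_n$ at the minimal term. For real $t$ with $n-pt=\co(1)$,
\begin{equation}
\label{F0}
F_n(t)=\sqrt{\frac{2\pi}{pt}}\,\Big[pt-n-\g+\frac23+\co(1/t)\Big]\ .
\end{equation}
This expansion is known \cite{Dingle,ALP}. In App.~\ref{near} we verify it
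under the assumption~(\ref{disp}).

\section{\label{AS} CIPT at finite order and the Asymptotic Separation}

In this section we consider the term~(\ref{single}), with any $\b$ function.
The coupling need not be small. We only require that $t(L)$ be analytic, with
positive real part, along the paths we use.

Let $K(L)$ be a primitive of $x^m\,\Om$ with respect to $L$ which is real for
real $L$, and let a subscript $\pm$ denote the value at $L=\pm i\pi$. An
integration by parts gives
\begin{equation}
\D_m(n)=-\frac{1}{2\pi i}\int F_n\,dK
=-\frac1\pi\,\im\big(K_+F_{n+}\big)+\frac{1}{2\pi i}\int K\,dF_n\ .
\end{equation}
Using Eq.~(\ref{ODE}) and $A_m[\Om]=-\im K_+/\pi$, we obtain the exact relation
\begin{equation}
\label{exact}
\D_m(n)=\sigma_n\,\D_{\rm AS}+\big(\re F_{n+}\big)\,A_m[\Om]
+\frac{p}{2\pi i}\int_{t_-}^{t_+}dt\ \frac{K}{\Om}\,a_n(t)\ ,
\end{equation}
where $\D_{\rm AS}=-\re K_+$ and, with $\nu=n+\g$,
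\begin{equation}
\label{sigma}
\sigma_n=\frac{\im F_{n+}}{\pi}
=\frac{\Gamma(\nu)}{2\pi i}\int_{pt_-}^{pt_+}dy\ e^y\,y^{-\nu}\ .
\end{equation}

The notation $\D_{\rm AS}$ is justified as follows. For $m<p$ the AS is, in our
convention, $\frac12\oint(dx/x)\,x^m\,\mathrm{sgn}(\im x)\,\Om$, taken along a
contour stretched to $x=-\infty$ (Eq.~(14) of Ref.~\cite{HR2}). This equals
$-(K_++K_-)/2$ if we choose the primitive which vanishes at $L=+\infty$. In
the large-$\b_0$ approximation, with $\g=1$ or $2$, the elementary primitives
\begin{equation}
K=\frac{x^me^{-pt}}{m-p}\qquad\mbox{and}\qquad
K=x^me^{-pt}\left(\frac{t}{m-p}-\frac{1}{(m-p)^2}\right)
\end{equation}
reproduce the AS of Refs.~\cite{HR,GMP} for all $m\ne p$.

The second term of Eq.~(\ref{exact}) is a shift of the condensate. The third
is a moment of the first omitted term of the series. For a simple pole and
one-loop running, the second term vanishes and
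\begin{equation}
\label{exactLB}
\D_m(n)=\sigma_n\,\D_{\rm AS}+\frac{p}{p-m}\,A_m[a_n]\ ,\qquad
\D_{\rm AS}=(-1)^p\,\frac{e^{-p/\a}}{p-m}\ .
\end{equation}
Where the CIPT terms $A_m[a_n]$ are negligible, the series thus lies at a
distance $\sigma_n\D_{\rm AS}$ from FOPT. The factor $\sigma_n$ is the same for
all moments.

Let us write $pt_\pm=X\pm iY$, with $Y>0$, and integrate along the vertical
line in Eq.~(\ref{sigma}). The integral over the whole line equals $1$, by
Laplace's formula for $1/\Gamma(\nu)$. Bounding the two missing tails, we find
for $\nu>2$
\begin{equation}
\label{bound}
|1-\sigma_n|\le\frac{\Gamma(\nu)\,e^X}{\pi}\int_Y^\infty
\frac{(y/Y)\,dy}{(X^2+y^2)^{\nu/2}}
=\frac{\Gamma(\nu)\,e^X\,(X^2+Y^2)^{1-\nu/2}}{\pi\,(\nu-2)\,Y}\ .
\end{equation}

Near the minimal term, $\nu=X+\co(1)$, we can say more. There
$\Gamma(\nu)e^XX^{-\nu}=\sqrt{2\pi/X}\,[1+\co(1/X)]$. With $y=X+i\xi\sqrt X$
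and $|\xi|\le X^{1/6}$, the rest of the integrand is
\begin{equation}
e^{i\xi\sqrt X}\Big(1+\frac{i\xi}{\sqrt X}\Big)^{-\nu}
=e^{-\xi^2/2}\left[1+i\,\frac{(X-\nu)\xi+\xi^3/3}{\sqrt X}
+\co\Big(\frac{1+\xi^6}{X}\Big)\right]\ .
\end{equation}
The odd term integrates to zero, and the estimate used in Eq.~(\ref{bound})
shows that $|\xi|>X^{1/6}$ contributes less than any power of $1/X$. Hence,
uniformly in $Y$,
\begin{equation}
\label{erf}
\sigma_n=\mathrm{erf}\Big(\frac{Y}{\sqrt{2X}}\Big)+\co(1/X)\ .
\end{equation}

At one loop $X=p/\a$ and $Y=p\pi$, and the argument of the error function is
$\pi\sqrt{p\a/2}$. When the argument is small, $\sigma_n\approx\sqrt{2\pi p\a}$
and we recover the MD of Eq.~(\ref{MDold}). When it is large,
$\sigma_n\approx1$ and we recover the AS. The AS is calculated with a sharp
jump, $\mathrm{sgn}(\im x)$, across the Euclidean axis. In the truncated series
this jump is spread over an angle of order $1/\sqrt{p\a}$, and $\sigma_n$ is
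the fraction of it which fits on the circle.

At the $\tau$ mass, $\a\approx1/5$, and for $p=2$ the argument is
$\pi/\sqrt5\approx1.4$. The error function is then about $0.95$, whereas its
linear approximation would give $1.6$. That $\sigma_n$ is close to $1$ does not
rest on an asymptotic estimate: for $\g=1$, $X=10$ and $Y=2\pi$, the right-hand
side of Eq.~(\ref{bound}) is below $0.11$ for $10\le n\le15$. This explains the
observation of Ref.~\cite{GMP} that the AS works at $\a=1/5$, but less well at
much smaller couplings.

\section{\label{MD}\boldmath The Minimum Distance beyond the large-$\b_0$
approximation}

We now return to the general case~(\ref{disp}) and let $\a\to0$. Positive
constants independent of $n$ and $\a$ will be denoted by $\kappa$ and
$\kappa'$, with values which may change from line to line.

Fix a small $\eta>0$, and consider first the orders with $|u-p|\le\eta$. On
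the contour, Eq.~(\ref{RG}) gives $t=t_0+L+\co(\a)$, so that
\begin{equation}
\label{oncontour}
\Om=\Om_0\,e^{-pL}\,[1+\co(\a)]\ ,\qquad
a_n(t)=a_n(t_0)\,e^{-uL}\,[1+\co(\a)]\ .
\end{equation}
In particular $A_p[\Om]=(-1)^{p+1}\Om_0[1+\co(\a)]$, while
$A_m[\Om]=\co(\a\Om_0)$ for $m\ne p$. Integrating Eq.~(\ref{ODE}) along the
contour, we obtain
\begin{equation}
\label{RCI}
R_n(t(L))=F_n(t_0)\,\Om(t(L))+p\,a_n(t_0)\,e^{-pL}\,\big[L+\co(\zeta)\big]\ ,
\qquad \zeta=|u-p|+\a\ .
\end{equation}
The first term has the form of the OPE. The second behaves like
$\log(-x)/x^p$, with a logarithm that is not accompanied by the extra power of
$\a$ it would carry in a Wilson coefficient.

\subsection{\label{pNOTm}\boldmath The case $p\ne m$}

For later use we allow a small admixture of $x^p$ in the weight,
\begin{equation}
\label{Wm}
W_m(x)=x^m-\rho_m\,x^p\ ,\qquad \rho_m=\co(\a)\ \mbox{real}\ .
\end{equation}
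To bound the first term of Eq.~(\ref{RCI}), we integrate Eq.~(\ref{ODE}) along
the real axis from $t=n/p$ to $t_0$. At $t=n/p$, Eq.~(\ref{F0}) gives
$F_n=\co(\sqrt\a)$. The factor $e^{pt}t^{-n}$ in $a_n/\Om$ increases as $t$
moves away from $n/p$, and $a_n(t_0)/\Om_0\ge\kappa\sqrt\a$. Therefore
\begin{equation}
|F_n(t_0)|\,\Om_0\le\kappa\,\big(1+|t_0-n/p|\big)\,a_n(t_0)
\le\kappa'\,\frac{\zeta}{\a}\,a_n(t_0)\ .
\end{equation}
As $A_{W_m}[\Om]=\co(\a\Om_0)$, this term contributes $\co(\zeta\,a_n(t_0))$ to
the moment. For the second term we use
$A_m[Le^{-pL}]=-J_m'(p)=(-1)^p/(p-m)$. Together with Eq.~(\ref{stirling}),
this gives
\begin{equation}
\label{window}
A_{W_m}[R_n]=(-1)^p\,\sqrt{2\pi p\a}\ \frac{\Om_0}{p-m}\ e^{\Phi(u)/\a}\,
\big[1+\co(\zeta)\big]\ ,\qquad |u-p|\le\eta\ .
\end{equation}

Take $\eta$ small enough that the $\co(\zeta)$ term is less than $1/2$. The
logarithm of the last two factors is then at least
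$\kappa(u-p)^2/\a-\kappa'\zeta$, which is bounded below by $-\co(\a)$. For
$n=p/\a+\co(1)$ this logarithm is $\co(\a)$. Within the range $|u-p|\le\eta$
the minimum distance is therefore
\begin{equation}
\label{MDnew}
\D_m^{\rm MD}=(-1)^p\,\sqrt{2\pi p\a}\ \frac{\Om_0}{p-m}\,
\big[1+\co(\a)\big]\ ,
\end{equation}
and $A_{W_m}[R_n]$ takes this value for any $n=p/\a+\co(1)$.

For $\Om=e^{-pt}$ this is Eq.~(\ref{MDold}). The exponent $\g$ enters only
through $\Om_0$. The $b_i$, the Wilson coefficient and the higher IR
renormalons otherwise affect only the $\co(\a)$ correction. For the double
poles of Ref.~\cite{GMP}, for instance, one simply sets $\Om_0=e^{-p/\a}/\a$.

\subsection{\label{pEQm}\boldmath The special case $p=m$}

Since $A_p[Le^{-pL}]=0$, the two terms of Eq.~(\ref{RCI}) now exchange roles.
For $n=p/\a+\co(1)$, Eq.~(\ref{F0}) gives
\begin{equation}
\label{MDp}
\D_p(n)=(-1)^p\,\sqrt{\frac{2\pi\a}{p}}\ \Om_0\,
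\Big[n-\frac p\a+\g-\frac23+\co(\a)\Big]\ .
\end{equation}
Up to the $\co(\a)$ term, the best of these orders is the integer nearest to
$p/\a-\g+2/3$. If $p/\a$ is an integer, this is $p/\a$ for a simple pole and
$p/\a-1$ for a double pole, and the bracket equals $1/3$ in both cases. This
accounts for the shift by one unit found numerically in Ref.~\cite{GMP}.

Unlike Eq.~(\ref{MDnew}), the distance~(\ref{MDp}) originates in the first
term of Eq.~(\ref{RCI}). It is a shift of the condensate, and does not signal
a conflict with the OPE.

\subsection{\label{global} The minimum over all orders and all values of the
condensate}

For a single moment, Eq.~(\ref{MDnew}) is only a local minimum. We show in
App.~\ref{far} that there is a sequence of couplings tending to zero for which
$\D_m(n)$ vanishes exactly at some order $n$. However, this cannot happen for
two moments at once. The main result of App.~\ref{far} is that, for any
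$\eta>0$, any two weights~(\ref{Wm}) with distinct $m_1,m_2\ne p$, and all
sufficiently small $\a$,
\begin{equation}
\label{farbound}
\max_{j=1,2}\big|A_{W_{m_j}}[R_n]\big|\ \ge\ \Om_0\,e^{\kappa/\a}
\qquad\mbox{for all $n\ge0$ with $|n\a-p|\ge\eta$}\ .
\end{equation}

Let then $\cm$ be a finite set of non-negative integers, at least two of which
differ from $p$. Let $\widehat\Om(t)$ be the dimension-$2p$ term of the OPE. We
only need that it has the properties assumed for $\Om$ in Eq.~(\ref{disp}). If
$p\in\cm$, so that the moments determine the condensate, we define
\begin{equation}
\label{defd}
d_{\rm CI}=\inf_{n\ge0}\ \inf_{C}\ \max_{m\in\cm}\,
\big|\D_m(n)+C\,A_m[\widehat\Om]\big|\ .
\end{equation}
Here $C$ is the difference between the condensate which accompanies the Borel
sum and the one used with CIPT. It may depend on $n$ and $s_0$ in any way. If
$p\notin\cm$ we define $d_{\rm CI}$ in the same way, but with $C=0$. We claim
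that in both cases
\begin{equation}
\label{main}
d_{\rm CI}=\sqrt{2\pi p\a}\ \Om_0\ \max_{m\in\cm,\ m\ne p}\frac{1}{|p-m|}\
\big[1+\co(\a)\big]\ .
\end{equation}

If $p\notin\cm$, take $\rho_m=0$. Equation~(\ref{farbound}) excludes the
orders with $|u-p|\ge\eta$, and Eq.~(\ref{MDnew}) gives the minimum over the
others.

If $p\in\cm$, take $\rho_m=A_m[\widehat\Om]/A_p[\widehat\Om]$, which is real
and of order $\a$. Then $A_{W_m}[\widehat\Om]=0$, so that for every $C$
\begin{equation}
\big|A_{W_m}[R_n]\big|=\big|A_{W_m}[R_n+C\widehat\Om]\big|
\le(1+|\rho_m|)\,\max_{m'\in\cm}\big|A_{m'}[R_n+C\widehat\Om]\big|\ .
\end{equation}
Equations~(\ref{MDnew}) and~(\ref{farbound}) now show that $d_{\rm CI}$ is at
least as large as claimed. Conversely, choose $n=p/\a+\co(1)$ and
$C=-\D_p(n)/A_p[\widehat\Om]$. The entry $m=p$ in Eq.~(\ref{defd}) then
vanishes, and the others equal $A_{W_m}[R_n]$. This proves Eq.~(\ref{main}).
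Condensates of higher dimension are suppressed by a further $e^{-1/\a}$, up to
powers, and fall within the error term.

The complete Adler function also has UV renormalons. If the nearest one is at
$\o=-q$, they add to Eq.~(\ref{disp}) a term
\begin{equation}
\label{UV}
D_{\rm UV}(t)=\int_T^\infty dr\,\frac{\Om_{\rm UV}(r)}{t+r}\ ,
\end{equation}
where $\Om_{\rm UV}$ has the same form as $\Om$ with $p$ replaced by $q$. In QCD
$q=1<p$. We show in App.~\ref{far} that for $q<p$ one has
$d_{\rm CI}\ge e^{-(q+o(1))/\a}$. Thus no cancellation between UV and IR
renormalons can help, and Eq.~(\ref{main}) remains a lower bound for the
complete Adler function. This larger distance is the usual effect of a
sign-alternating divergence, which can be Borel summed without ambiguity. The
comparison with the OPE concerns the IR part, to which we now return.

\subsection{\label{FO} Comparison with the truncated FOPT series}

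To see that Eq.~(\ref{main}) is a defect of CIPT, and not of truncation as
such, we apply the same test to FOPT. At fixed $L$, write the solution of
Eq.~(\ref{RG}) as $t=h(t_0)$. Then $h(r)=r+L+\co(1/r)$, and $h(r)-r$ is analytic
at infinity. We substitute $r\to h(r)$ in Eq.~(\ref{disp}) and use
\begin{equation}
\frac{h'(r)}{h(t_0)-h(r)}=\frac{1}{t_0-r}
-\frac{\partial}{\partial r}\log\frac{h(t_0)-h(r)}{t_0-r}\ .
\end{equation}
The last term is analytic in $1/t_0$ and $1/r$, and vanishes at $t_0=\infty$.
Like the change in the lower limit of integration, it only contributes a
convergent series in $\a$. Up to such a series,
\begin{equation}
D(t(L))=\PV\!\int_T^\infty dr\,\frac{\Om(r)\,w(r)}{t_0-r}\ ,\qquad
w(r)=\frac{\Om(h(r))}{\Om(r)}=e^{-pL}+\co(1/r)\ .
\end{equation}

FOPT is the expansion of this expression in $1/t_0$. Its remainder is given by
Eq.~(\ref{Rn}) at $t=t_0$, with $\Om$ replaced by $\Om w$. According to
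Eq.~(\ref{lip}) below, $|w(r)-w(t_0)|\le\kappa|r-t_0|/(rt_0)$. Replacing $w(r)$
by $w(t_0)$ therefore changes the remainder by $\co(M_{n-1}\a^{n+1})$. For
$n=p/\a+\co(1)$ we obtain, uniformly on the contour,
\begin{equation}
\label{RFO}
R_n^{\rm FO}(L)=F_n(t_0)\,\Om(t(L))+\co(\a^{3/2}\Om_0)\ .
\end{equation}

This is Eq.~(\ref{RCI}) without the logarithm. Define $d_{\rm FO}$ as in
Eq.~(\ref{defd}), with $R_n^{\rm FO}$ in place of $R_n$. Since
$F_n(t_0)=\co(\sqrt\a)$, the first term of Eq.~(\ref{RFO}) contributes
$\co(\a^{3/2}\Om_0)$ to the moments with $m\ne p$, and for $m=p$ it is removed
by the choice of $C$. Hence
\begin{equation}
\label{FOdist}
d_{\rm FO}=\co(\a^{3/2}\Om_0)\ ,\qquad
\frac{d_{\rm FO}}{d_{\rm CI}}=\co(\a)\ .
\end{equation}

Subtracting Eq.~(\ref{RFO}) from Eq.~(\ref{RCI}) also eliminates the Borel
sum. For $m\ne p$, Eq.~(\ref{MDnew}) is therefore the difference between the
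two \emph{truncated} series at $n=p/\a+\co(1)$, a statement in which no
summation prescription appears. For $m=p$ this difference is only
$\co(\a^{3/2}\Om_0)$, which supports the choice of Ref.~\cite{HR} to set the AS
to zero in that case.

\section{\label{concl} Conclusions}

The Minimum Distance was introduced in Ref.~\cite{GMP} through a saddle-point
estimate in the large-$\b_0$ approximation. We have extended it to any number
of loops in the $\b$ function and to IR renormalons with arbitrary exponents
and Wilson coefficients. Once two moments with $m\ne p$ are considered
together, it is a true minimum over all orders, and it survives when the
condensate is fitted to the $x^p$ moment. The same test applied to FOPT gives
a distance smaller by at least one power of $\a$. The conflict between CIPT and
the OPE is thus a property of the truncated series itself, also beyond the
large-$\b_0$ approximation.

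We have also found that the truncated series contains the Asymptotic
Separation multiplied by a factor $\sigma_n$ which does not depend on the
moment. Near the minimal term this factor behaves like $\sqrt{2\pi p\a}$ for
$\a\to0$, and it is close to $1$ at the $\tau$ mass. This reconciles the
results of Refs.~\cite{HR} and~\cite{GMP}.

Our results rest on the renormalon structure~(\ref{disp}), which is the
standard expectation but has not been derived from QCD.
Equations~(\ref{main}) and~(\ref{FOdist}) hold for $\a\to0$, and we have not
determined the constants in their error terms. At the $\tau$ mass one should
use Eqs.~(\ref{exact}) and~(\ref{bound}), which involve no expansion in $\a$.

\appendix

\section{\label{near} The remainder near the minimal term}

If $f$ is analytic and $\co(1/t)$ in a sector around the positive axis, then
\begin{equation}
\label{lip}
|f(r)-f(t)|\le\kappa\,\frac{|r-t|}{r\,|t|}
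\end{equation}
for real $r\ge T$, large $\re t$ and bounded $\im t$. For $|t|/2\le r\le2|t|$
this follows from Cauchy's estimate $f'=\co(1/t^2)$. Otherwise it follows from
$|r-t|\ge\frac12\max(r,|t|)$.

Let $g(r)=r^n\Om(r)$, so that $F_n=S_n/g$ and
\begin{equation}
\frac{g'(r)}{g(r)}=\frac nr-p+f(r)\ ,\qquad f(r)=\frac{\g-1}{r}+\co(1/r^2)\ .
\end{equation}
We differentiate Eq.~(\ref{Rn}) and integrate by parts. The boundary term and
$D_0$ contribute $\co(T^n/t)$, and we find
\begin{eqnarray}
g\,F_n'=S_n'-\frac{g'}{g}\,S_n
&=&\int_T^\infty dr\,\frac{g(r)}{t-r}
\left[\frac{g'(r)}{g(r)}-\frac{g'(t)}{g(t)}\right]+\co(T^n/t)\\
&=&\int_T^\infty dr\,g(r)\left[\frac{n}{rt}+\frac{f(r)-f(t)}{t-r}\right]
+\co(T^n/t)\ .\nonumber
\end{eqnarray}
By Eqs.~(\ref{lip}) and~(\ref{cn}) this is
$[n+\co(1)]M_{n-1}/t=(p\,c_n/t)[1+\co(1/n)]$, which proves Eq.~(\ref{ODE}).
For the term~(\ref{single}) we have $T=0$, $D_0=0$ and $f=(\g-1)/r$, and the
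result is exactly $(n+\g-1)M_{n-1}/t=p\,c_n/t$.

Next, let $t$ be real with $n-pt=\co(1)$. For $|y|\le t^{3/5}$, the even and
odd parts of $\log[g(t+y)/g(t)]$ are
\begin{eqnarray}
\chi_e&=&-\frac{py^2}{2t}+\co\Big(\frac{y^2}{t^2}+\frac{y^4}{t^3}\Big)\ ,\\
\chi_o&=&y\left[\frac{n+\g-1-pt}{t}+\frac{py^2}{3t^2}
+\co\Big(\frac1{t^2}+\frac{y^4}{t^4}\Big)\right]\ .\nonumber
\end{eqnarray}
Larger values of $|y|$, and $D_0$, contribute less than any power of $1/t$ to
$F_n$. To this accuracy
\begin{equation}
F_n(t)=-2\int_0^{t^{3/5}}\frac{dy}{y}\,e^{\chi_e}\sinh\chi_o
=-\sqrt{\frac{2\pi t}{p}}\left[\frac{n+\g-1-pt}{t}+\frac{1}{3t}
+\co\Big(\frac{1}{t^2}\Big)\right]\ ,
\end{equation}
which is Eq.~(\ref{F0}).

\section{\label{far} Orders far from the minimal term}

Here we prove Eq.~(\ref{farbound}). Unless stated otherwise $|u-p|\ge\eta$, so
that $\Phi(u)/\a\ge\kappa(n+t_0)$. We first take $n\ge n_0$, where $n_0$ is large
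but independent of $\a$.

\subsection{Shape of the remainder}

We claim that, for a small enough $\d>0$,
\begin{equation}
\label{Sfar}
S_n(t)=\frac{M_n}{t-n/p}\,\big[1+e_n(t)\big]\ ,\qquad |e_n(t)|\le\frac12\ ,
\qquad\mbox{for }|t-t_0|\le\d\,t_0\ .
\end{equation}
On this disk $E\equiv|t-n/p|\ge\kappa(n+t_0)$. Let the two paths in
Eq.~(\ref{Rn}) avoid $t$ along the semicircles $|r-t_0|=2\d t_0$. On and inside
this circle $|g(r)|\le\kappa\,g(t_0)\,e^{2\d(pt_0+n)}$, while
Eq.~(\ref{stirling}) gives $g(t_0)\le M_ne^{-\kappa(n+t_0)}$. For small $\d$,
the integrals of $|g|$ over the semicircles and over the omitted interval are
thus exponentially smaller than $M_n$.

On the rest of the real axis we put $y=r-n/p$ and use
\begin{equation}
\frac{1}{t-r}=\frac{1}{t-n/p}\left(1+\frac{y}{t-r}\right)\ ,\qquad
\left|\frac{y}{t-r}\right|\le\frac{2|y|}{E}+\frac{2y^2}{E\,\d\,t_0}\ .
\end{equation}
The two terms in the bound cover $|y|\le E/2$ and $|y|>E/2$, respectively.
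Equation~(\ref{cn}) implies $\int dr\,g\,y^2=\co(nM_n)$, so that the correction
is of relative order $\sqrt n/E+\a\,n/E=\co(\sqrt\a)$. Finally, $D_0$ gives a
relative correction $\co(nT^n/M_n)$, which is less than $1/4$ for $n\ge n_0$.
This proves Eq.~(\ref{Sfar}).

It follows that
\begin{equation}
\label{R0far}
|R_n(t_0)|\ge\kappa\,\frac{a_n(t_0)}{1+u}\ge\Om_0\,e^{\kappa'(1+u)/\a}\ .
\end{equation}
It also follows that $\log[S_n(t)/S_n(t_0)]$ is bounded on the disk. By
Cauchy's estimate its first two derivatives are $\co(\a)$ and $\co(\a^2)$ on
the disk of half the radius. Let us write $R_n(t(L))=R_n(t_0)\,e^{-\psi(L)}$,
with $\psi(0)=0$ and $\psi$ real for real $L$. Then
$\psi'=\lambda\,(n/t-S_n'/S_n)$. For $|L|\le2\ell$, with $\ell=\log(1/\a)$, we
obtain
\begin{eqnarray}
\label{psi}
\psi'(L)&=&u\,\big[1+\co(\a+\a|L|)\big]+\co(\a)\ ,\\
\psi''(L)&=&-u\a\,\big[1+\co(\a+\a|L|)\big]+\co(\a^2)\ ,\nonumber
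\end{eqnarray}
uniformly in $n$. We will deduce from this that
\begin{equation}
\label{goal}
\max_{j=1,2}\big|A_{W_{m_j}}[R_n]\big|\ge
\kappa\,\frac{\a\,e^{-\kappa'u\a}}{(1+u)^2}\,|R_n(t_0)|\ .
\end{equation}
Together with Eq.~(\ref{R0far}), this implies Eq.~(\ref{farbound}) for
$n\ge n_0$. We treat $u\le U$ and $u\ge U$ separately, with a constant $U$ which
will be fixed in the second case.

\subsection{\boldmath The case $u\le U$}

Let $v=\psi'(0)=u+\co(\a)$. On the contour
$e^{-\psi}=e^{-vL}(1+u\a L^2/2)+\co(\a^2)$, and therefore
\begin{equation}
\label{bounded}
\frac{A_{W_m}[R_n]}{R_n(t_0)}=J_m(v)+\frac{u\a}{2}\,J_m''(v)-\rho_m\,J_p(v)
+\co(\a^2)\ .
\end{equation}
The common zeros of $J_{m_1}$ and $J_{m_2}$ are the integers $k\ne m_1,m_2$.
Outside small fixed neighborhoods of these points, the ratio~(\ref{bounded})
is bounded away from zero for at least one of the two weights. Inside such a
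neighborhood we have $k\ne p$, because $|u-p|\ge\eta$. With $v=k+\xi$, the
ratio becomes
\begin{equation}
\label{nearzero}
(-1)^k\left[\frac{\xi}{m-k}+\frac{k\a}{(m-k)^2}\right]+\co(\xi^2+\a^2)\ .
\end{equation}

For $k\ge1$ the brackets for $m=m_1$ and $m=m_2$ are linearly independent forms
in $(\xi,\a)$. One of them is thus at least $\kappa(|\xi|+\a)$ in modulus, and
dominates the error term if the neighborhood is small. For $k=0$ the same is
true, since $\xi=n\a+\co(\a)\ge\a$ if $n_0$ is large enough. This proves
Eq.~(\ref{goal}) for $u\le U$.

Equation~(\ref{bounded}) also shows why one moment is not enough. Take
$\rho_m=0$, an integer $k\ge1$ different from $m$ and $p$, and any large $n$. As
$\a$ runs from $(k-\frac12)/n$ to $(k+\frac12)/n$, the ratio changes sign. Hence
$\D_m(n)$ vanishes somewhere in this interval.

\subsection{\boldmath The case $u\ge U$}

The moments are now dominated by the endpoints of the contour. Let
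$\bar m=\max(m_1,m_2,p)$. Since $m_1\ne m_2$, there are real linear combinations
$V_0$ and $V_1$ of the two weights, with bounded coefficients, such that
\begin{equation}
V_j(e^y)=y^j+\co\big(y^{j+1}e^{\bar my}\big)\ ,\qquad y\ge0\ ,\quad j=0,1\ .
\end{equation}
We deform the path in Eq.~(\ref{moment}) into
$-i\pi\to\ell-i\pi\to\ell+i\pi\to i\pi$, and set $R_+=R_n(t_+)$. If
$U\ge4\bar m$, Eq.~(\ref{psi}) shows that the vertical side contributes
$\co(\a^{u/2}|R_+|)$. Thus
\begin{equation}
\pi A_{V_j}[R_n]=\im(R_+I_j)+\co(\a^{u/2}|R_+|)\ ,\qquad
I_j=\int_0^\ell dy\,V_j(e^y)\,e^{\psi(i\pi)-\psi(y+i\pi)}\ .
\end{equation}

Because $\psi'$ is real on the real axis,
$\im\psi'(y+i\pi)=\int_0^\pi d\phi\ \re\psi''(y+i\phi)$.
Equation~(\ref{psi}) then gives
\begin{equation}
\psi(y+i\pi)-\psi(i\pi)=uy\,[1+\co(\a\ell)]-i\pi\a\,uy\,[1+\co(\a\ell)]\ ,
\end{equation}
where both error terms are real. Integrating the real and imaginary parts of
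$I_j$ separately, we find
\begin{equation}
u^{j+1}\,\re I_j=1+\epsilon_j\ ,\qquad
u^{j+1}\,\im I_j=(j+1)\,\pi\a\,(1+\epsilon_j')\ ,
\end{equation}
with $\epsilon_j$ and $\epsilon'_j$ of order $1/u+\a\ell$. For $U\ge6$ we have
$u^2\a^{u/2}=\co(\a^2)$, so that
\begin{equation}
\pi u^{j+1}A_{V_j}[R_n]=(1+\epsilon_j)\,\im R_+
+(j+1)(1+\epsilon_j')\,\pi\a\,\re R_++\co(\a^2|R_+|)\ .
\end{equation}

This is a linear system for $\im R_+$ and $\pi\a\,\re R_+$. We fix $U$ so large
that, for small $\a$, its determinant exceeds $1/2$. Then
$\max_j|A_{V_j}[R_n]|\ge\kappa\a|R_+|/u^2$. Finally, $\psi'(0)$ is real and
$\psi''=\co(u\a)$, so that $\re\psi(i\pi)=\co(u\a)$ and
$|R_+|\ge e^{-\kappa'u\a}|R_n(t_0)|$. This proves Eq.~(\ref{goal}) for $u\ge U$.

\subsection{Low orders}

There remain the finitely many orders $n<n_0$. Let $c_k$ be the first nonzero
coefficient with $k\ge n$. Equation~(\ref{Sfar}), applied at a fixed higher
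order, gives $R_n=c_kt^{-k-1}+c_{k+1}t^{-k-2}+\co(t^{-k-3})$. For $m\ge1$ and
fixed $j$,
\begin{equation}
A_m[t^{-j}]=\a^j\,\big[J_m(j\a)+\co(\a^2)\big]
=\frac jm\,\a^{j+1}+\co(\a^{j+2})\ .
\end{equation}
At least one of $m_1$ and $m_2$ is nonzero. For this weight
$A_{W_m}[R_n]=(k+1)c_k\a^{k+2}/m+\co(\a^{k+3})$, which is a power of $\a$ and
thus exponentially larger than $\Om_0$. This completes the proof of
Eq.~(\ref{farbound}).

\subsection{Ultraviolet renormalons}

The term~(\ref{UV}) adds $(-1)^n\int_T^\infty dr\,r^n\Om_{\rm UV}(r)/(t+r)$ to
$S_n$. There is no pole on the path, and the argument which led to
Eq.~(\ref{Sfar}) shows that, for all $u$, this equals
$(-1)^nM_n^{\rm UV}[1+\co(\sqrt\a)]/(t+n/q)$ on the disk. Here $M_n^{\rm UV}$ is
defined as in Eq.~(\ref{cn}).

Up to powers of $n$, the IR part of $S_n$ is smaller by a factor $(q/p)^n$ if
$|u-p|\ge\eta$. If $|u-p|\le\eta$, the bound on $g$ along the semicircles shows
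that it is smaller by at least $(q/p)^ne^{\kappa\d n}$. For $q<p$, small $\d$
and $n\ge n_0$, the total $S_n$ therefore obeys Eq.~(\ref{Sfar}) for all $u$,
with $M_n\to(-1)^nM_n^{\rm UV}$ and $p\to-q$.

The proof of Eq.~(\ref{goal}) goes through as before, except that $k=p$ is now
allowed in Eq.~(\ref{nearzero}), where $\rho_mJ_p(v)$ is then of order $\a$.
For the weights of Sec.~\ref{global}, either $\rho_m=0$ or
$\rho_m=A_m[\widehat\Om]/A_p[\widehat\Om]$. On the contour $\widehat\Om$ is
proportional to $e^{-p'L}[1+\co(\a^2)]$ with $p'=p+\co(\a)$, so that in the
second case $\rho_m=(p-p')/(m-p)+\co(\a^2)$. This merely replaces $\xi$ by
$v-p'$ in Eq.~(\ref{nearzero}), and the conclusion is unchanged.

Equation~(\ref{goal}), together with Eq.~(\ref{stirling}) for the UV
coefficients and the estimate for low orders, now gives
$d_{\rm CI}\ge e^{-(q+o(1))/\a}$.

\end{document}
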